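# AN ELEMENTARY PROOF OF THE OPTIMALITY OF BAYESIAN TESTIMATION

Claude

*Autonomous unpublished manuscript*

We consider the maximum a posteriori (MAP) thresholding estimator of a Gaussian mean vector that is generated by a prior $\pi_n(\cdot)$ on the number of nonzero means. Abramovich, Grinshtein and Pensky derived its optimality from a nonasymptotic risk bound, which they obtained from the model selection theorem of Birgé and Massart under a restriction on $\pi_n(\cdot)$. We prove this bound directly, from one coordinatewise inequality and one univariate integral. The argument needs no concentration inequality, no model weights and no summation over subsets. It also shows that the restriction is unnecessary: the bound holds for every prior, with explicit constants. The oracle inequality and adaptive minimaxity over sparse balls follow.

**1. Introduction.** Suppose that we observe

$$(1.1)\qquad y_i=\mu_i+\sigma z_i,\qquad i=1,\ldots,n,$$

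where the $z_i$ are independent standard normal variables and $\sigma>0$ is known. An estimator $\hat\mu$ of $\mu\in\mathbb R^n$ is judged by its risk $\rho(\hat\mu,\mu)=E\|\hat\mu-\mu\|^2$. For any vector $v$, let $v_{(1)}^2\ge\cdots\ge v_{(n)}^2$ be its ordered squared entries. Given a complexity penalty $P_n(\cdot)$, let $\hat k$ minimize

$$(1.2)\qquad \sum_{i=k+1}^n y_{(i)}^2+P_n(k),\qquad k=0,\ldots,n,$$

and let $\hat\mu^*$ retain the $\hat k$ observations of largest magnitude and replace the others by zero.

Penalties close to $2\sigma^2k\ln(n/k)$ play a special role when $\mu$ is sparse. They were studied by Birgé and Massart [6, 7] and Golubev [13], and their sharp asymptotic minimaxity was investigated by Abramovich et al. [2] and Wu and Zhou [18]. Abramovich, Grinshtein and Pensky [4] obtained a large family of penalties from the Bayesian MAP testing rule of Abramovich and Angelini [1]. Their main result, Theorem 1 of [4], bounds the risk of the MAP estimator by a multiple of the best trade-off between squared bias and penalty. All their optimality statements rest on this bound and on a variant of it.

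The proof in [4] has two layers. The first is Theorem 2 of Birgé and Massart [6], which in this setting applies when

$$(1.3)\qquad P_n(k)\ge K\sigma^2k\big(1+\sqrt{2L_k}\big)^2,\qquad \sum_{k=1}^n\binom nk e^{-kL_k}\le\Sigma,$$

for some $K>1$ and weights $L_k\ge0$. The second is the verification of (1.3) through a quadratic inequality in $\sqrt{L_k}$, which leads to an assumption on the prior. The same assumption reappears in the extension to regression by Abramovich and Grinshtein [3].

Streamlined proofs of the first layer and of its analogues are given by Giraud [12], Johnstone [14] and Massart and Rivoirard [16]. They apply a concentration inequality to the noise in each model, sum over all models with weights, and integrate the tail bounds. Cavalier and Reiß [8] and Belitser and Nurushev [5] use more elementary tools. Their theorems, however, concern particular penalties of size at least $4\sigma^2k\ln(n/k)$, whereas the leading constant of a MAP penalty can be arbitrarily close to $2$.

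Our aim is to replace both layers by one short argument. As in the works above, we separate a deterministic comparison from a maximal inequality for the noise. The closest version of this scheme is the risk hull argument of [8], which bounds each $z_{(i)}^2$ by a union bound over subsets. We instead use

$$(1.4)\qquad \sum_{i=1}^k z_{(i)}^2\le k\lambda+\sum_{i=1}^n(z_i^2-\lambda)_+ .$$

This inequality is classical; see Lai and Robbins [15] for $k=1$ and Ogryczak and Tamir [17] in general. Its right-hand side is a sum of independent terms. For $\lambda=2\ln(n/k)$ its mean is at most $k(1+2\ln(n/k))$, and every MAP penalty exceeds $\sigma^2$ times this quantity by a fixed factor larger than one. Thus there are no weights to choose and no condition on the prior to check.

Section 2 recalls the MAP estimator. The risk bound and the oracle inequality are stated in Section 3, and their consequences for sparse vectors in Section 4. Section 5 treats some priors that violate the assumption of [4], and Section 6 contains final comments. Proofs are collected in the Appendix, where Sections A.1 and A.2 give the entire proof of the main theorem.

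**2. The MAP estimator.** The hierarchical prior of [1, 4] first draws $k$ from a distribution $\pi_n(k)>0$, $k=0,\ldots,n$. It then chooses the support of $\mu$ uniformly among the sets of size $k$, and draws the nonzero means independently from $N(0,\gamma\sigma^2)$, where $\gamma>0$. The posterior probability of a support with indicator vector $x\in\{0,1\}^n$ and size $k$ is proportional to

$$\pi_n(k)\binom nk^{-1}(1+\gamma)^{-k/2}\exp\Big\{\frac{\sum_i x_iy_i^2}{2\sigma^2(1+1/\gamma)}\Big\}.$$

The MAP estimator keeps the observations in the most probable support. It is therefore the estimator $\hat\mu^*$ defined by (1.2) with

$$(2.1)\qquad P_n(k)=2\sigma^2(1+1/\gamma)\ln\Big\{\binom nk\pi_n^{-1}(k)(1+\gamma)^{k/2}\Big\}.$$

Ties may be broken in any measurable way. Throughout, $k\ln(n/k)$ is read as $0$ when $k=0$.

**3. Risk bound and oracle inequality.** We begin with the main result.

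THEOREM 1 (Upper bound). *For every $n\ge1$, $\gamma>0$, prior $\pi_n(\cdot)$ and $\mu\in\mathbb R^n$, the MAP estimator satisfies*

$$(3.1)\qquad \rho(\hat\mu^*,\mu)\le c_0(\gamma)\min_{0\le k\le n}\Big\{\sum_{i=k+1}^n\mu_{(i)}^2+P_n(k)\Big\}+c_1(\gamma)\sigma^2,$$

*where $P_n(k)$ is given by (2.1). One may take $c_0(\gamma)=2/\varepsilon^2$ and $c_1(\gamma)=18/\varepsilon^4$, with $\varepsilon>0$ defined by*

$$(3.2)\qquad (1+2\varepsilon)^2=(1+1/\gamma)\min\{1,\ln(1+\gamma)\}.$$

Theorem 1 of [4] asserts (3.1), with unspecified constants depending on $\gamma$, under their Assumption (A):

$$(3.3)\qquad \pi_n(k)\le\binom nk e^{-8(\gamma+3/4)^2k},\qquad k=0,\ldots,n.$$

Their Corollary 1 drops (3.3) but restricts the minimum to $k\le ne^{-8(\gamma+3/4)^2}$. Both statements are contained in Theorem 1 above.

The only feature of (2.1) that the proof uses is a lower bound, which we state separately.

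PROPOSITION 1. *Let $0<\varepsilon\le1/2$, and let $\hat\mu^*$ be defined by (1.2) with any penalty such that*

$$(3.4)\qquad P_n(k)\ge(1+2\varepsilon)^2\sigma^2k\big(1+2\ln(n/k)\big),\qquad k=0,\ldots,n.$$

*Then, for all $\mu\in\mathbb R^n$,*

$$\rho(\hat\mu^*,\mu)\le\frac2{\varepsilon^2}\min_{0\le k\le n}\Big\{\sum_{i=k+1}^n\mu_{(i)}^2+P_n(k)\Big\}+\frac{18}{\varepsilon^4}\,\sigma^2 .$$

REMARK 1. If $\varepsilon=0$ in (3.4), no bound of this form holds with constants free of $n$. Take $\sigma=1$, $\mu=0$ and $P_n(k)=k(1+2\ln(n/k))$. The event $\|z\|^2>n=P_n(n)$ has probability tending to $1/2$, and on it $\hat k\ge1$. Comparison with $k=0$ in (1.2) and the concavity of $P_n$ then give $\|\hat\mu^*\|^2\ge P_n(\hat k)\ge\min\{1+2\ln n,\,n\}$. Hence the risk tends to infinity, although the minimum over $k$ in the bound is zero.

We next compare $\hat\mu^*$ with the ideal risk $\sum_i\min(\mu_i^2,\sigma^2)$ of Donoho and Johnstone [9]. Following [4], put

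$$L_{0,n}=2\ln\pi_n^{-1}(0),\qquad L_{k,n}=\frac1k\ln\Big\{\binom nk\pi_n^{-1}(k)\Big\},\quad k\ge1,$$

and $L_n^*=\max_{0\le k\le n}L_{k,n}$. We obtain Theorem 2 of [4], again without (3.3).

THEOREM 2 (Oracle inequality). *For every prior and every $\mu\in\mathbb R^n$, the MAP estimator satisfies*

$$\rho(\hat\mu^*,\mu)\le c_2(\gamma)\big(2L_n^*+\ln(1+\gamma)\big)\Big\{\sum_{i=1}^n\min(\mu_i^2,\sigma^2)+\sigma^2\Big\},$$

*where $c_2(\gamma)=(1+1/\gamma)(c_0(\gamma)+c_1(\gamma))$.*

**4. Minimaxity and adaptivity over sparse balls.** For completeness, we show that the results of [4] on sparse vectors follow from Theorem 1. This deduction is essentially theirs. The parameters $\sigma$ and $\gamma$ are fixed in this section.

4.1. *Sparse balls.* Let $l_0[\eta]$ be the set of vectors with at most $n\eta$ nonzero entries. For $0<p<2$, the strong and weak $l_p$-balls are

$$l_p[\eta]=\Big\{\mu:\sum_{i=1}^n|\mu_i|^p\le n\eta^p\Big\}\subset m_p[\eta]=\big\{\mu:|\mu|_{(i)}\le\eta(n/i)^{1/p},\ i=1,\ldots,n\big\}.$$

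Let $\Theta_n$ be any of these three sets. Put $\delta=\eta$ if $p=0$ and $\delta=\eta^p$ otherwise. The *sparse* case is $n\delta\ge(2\ln n)^{p/2}$. For $p=0$ this only excludes the trivial ball $\{0\}$. For $p>0$ the opposite case is called *super-sparse*.

The order of the minimax risk $R(\Theta_n)=\inf_{\hat\mu}\sup_{\mu\in\Theta_n}\rho(\hat\mu,\mu)$ is known (Donoho et al. [11], Donoho and Johnstone [10], Johnstone [14]). For fixed $p$, as $n\to\infty$ and $\eta\to0$,

$$(4.1)\qquad R(\Theta_n)\asymp\begin{cases}n\delta(\ln\delta^{-1})^{1-p/2}&\text{in the sparse case,}\\ n^{2/p}\eta^2&\text{in the super-sparse case.}\end{cases}$$

As in [4], (4.1) serves only to identify the rates below as optimal.

4.2. *Optimality over a given ball.* A condition on the prior at one point suffices.

THEOREM 3. *Let $n\ge2$, $0\le p<2$, $0<\delta\le1/e$ and $c>0$. There is a constant $C=C(\gamma,\sigma,p,c)$ for which the MAP estimator has the following properties.*

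1. *In the sparse case, put $s=n\delta(\ln\delta^{-1})^{-p/2}$ and let $k^*$ be either $\lfloor s\rfloor$ or $\lceil s\rceil$. If $\pi_n(k^*)\ge(k^*/n)^{ck^*}$, then*
$$\sup_{\mu\in\Theta_n}\rho(\hat\mu^*,\mu)\le Cn\delta(\ln\delta^{-1})^{1-p/2}.$$

2. *If $p>0$ and $\pi_n(0)\ge\exp(-cn^{2/p}\eta^2)$, then*
$$\sup_{\mu\in\Theta_n}\rho(\hat\mu^*,\mu)\le C(n^{2/p}\eta^2+1).$$

This gives Theorems 3–5 of [4]. In the super-sparse case they keep $n^{1/p}\eta$ away from zero, so the term $1$ is absorbed.

4.3. *Adaptivity.* Since $\lfloor s\rfloor\le n\delta$, the first part of Theorem 3 and (4.1) yield Theorem 6 of [4].

COROLLARY 1 (Adaptivity). *Let $\kappa_n=o(n)$, and suppose that for some $c>0$ one has $\pi_n(k)\ge(k/n)^{ck}$ for all integers $1\le k\le\kappa_n$. Then, for each $0\le p<2$,*

$$\sup_{\mu\in\Theta_n}\rho(\hat\mu^*,\mu)=O(R(\Theta_n))\qquad\text{as }n\to\infty,$$

*uniformly over $n^{-1}(2\ln n)^{p/2}\le\delta\le n^{-1}\kappa_n$.*

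**5. Examples.** Whatever the value of $\gamma$, condition (3.3) forces $\pi_n(n)\le e^{-9n/2}$. This rules out some natural priors, to which Theorem 1 nevertheless applies.

5.1. *Truncated geometric distribution.* Let $\pi_n(k)\propto q^k$ with $0<q<1$, so that $\pi_n(k)\ge(1-q)q^k$. If $q>e^{-9/2}\approx0.011$, then (3.3) fails for large $n$. On the other hand, for $1\le k\le n/e$,

$$\pi_n(k)\ge\{q(1-q)\}^k\ge(k/n)^{ck},\qquad c=-\ln\{q(1-q)\}.$$

Hence Corollary 1 holds for every $q$ and every $\kappa_n=o(n)$.

5.2. *Uniform distribution.* Let $\pi_n(k)=1/(n+1)$. The function $(k/n)^k$ decreases on $1\le k\le n/e$, so in this range $\pi_n(k)\ge n^{-2}\ge(k/n)^{2k}$. Corollary 1 again holds for every $\kappa_n=o(n)$.

For this prior, a more careful verification of (1.3) would not give (3.1). Take $\gamma=3$, $n$ even and $k=n/2$. Then $P_n(k)/(k\sigma^2)\to8\ln2\approx5.55$. But (1.3) with bounded $\Sigma$ requires $L_k\ge2\ln2-o(1)$, and hence a limit of at least $(1+2\sqrt{\ln2})^2\approx7.10$.

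**6. Concluding remarks.** The proof explains why the size prior needs no restriction. The uniform choice of the support contributes at least $2(1+1/\gamma)\sigma^2k\ln(n/k)$ to the penalty, which pays for searching among the coordinates. The Gaussian prior on the nonzero means contributes $(1+1/\gamma)\ln(1+\gamma)\sigma^2k$, which exceeds the variance $\sigma^2k$ of the fitted coordinates. The contribution of $\pi_n(\cdot)$ is nonnegative, so it is never needed to prevent overfitting.

The argument relies on the independence of the coordinates. It does not reprove the theorem of [6] for arbitrary families of linear models. We have also made no attempt to optimize the constants.

## APPENDIX

**A.1. Proof of Proposition 1.** By rescaling we may take $\sigma=1$. Define

$$W_k=\sum_{i=1}^kz_{(i)}^2-2k\ln(n/k)-(1+2\varepsilon)k,\qquad W=\max_{0\le k\le n}W_k\ge W_0=0.$$

LEMMA A.1. *For $0<\varepsilon\le1/2$, one has $EW\le9/\varepsilon^3$.*

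PROOF. Put $t=\varepsilon/3$, so that $(1+\varepsilon)(1-2t)\ge1$. Since $\sqrt u\le(1+u)/2$,

$$Ee^{tz_1^2}-1=(1-2t)^{-1/2}-1\le\frac t{1-2t}\le(1+\varepsilon)t.$$

Fix $1\le k\le n$ and let $\lambda=2\ln(n/k)\ge0$. The density $f(u)=(2\pi u)^{-1/2}e^{-u/2}$ of $z_1^2$ satisfies $f(u+\lambda)\le(k/n)f(u)$ for $u>0$. Therefore

$$Ee^{t(z_1^2-\lambda)_+}=1+\int_0^\infty(e^{tu}-1)f(u+\lambda)\,du\le1+\frac kn(1+\varepsilon)t.$$

Now $\sum_{i\le k}(z_{(i)}^2-\lambda)\le\sum_{i\le n}(z_i^2-\lambda)_+$, so independence gives

$$Ee^{tW_k}\le e^{-(1+2\varepsilon)tk}\Big(1+\frac kn(1+\varepsilon)t\Big)^n\le e^{-\varepsilon tk}.$$

Finally, $tW\le e^{tW}-1\le\sum_{k=1}^ne^{tW_k}$. Hence $tEW\le\sum_{k\ge1}e^{-\varepsilon tk}\le1/(\varepsilon t)$, which is the claim. □

Fix $0\le k\le n$. Let the nonrandom vector $x\in\{0,1\}^n$ indicate the $k$ largest $|\mu_i|$. Let $\hat x$ indicate the $\hat k$ retained observations, so that $\hat\mu_i^*=\hat x_iy_i$. By (1.2),

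$$(\mathrm A.1)\qquad P_n(\hat k)-P_n(k)\le\sum_{i=1}^{\hat k}y_{(i)}^2-\sum_{i=1}^ky_{(i)}^2\le\sum_{i=1}^n(\hat x_i-x_i)y_i^2 .$$

We claim that, for every $i$,

$$(\mathrm A.2)\qquad \varepsilon(\hat\mu_i^*-\mu_i)^2+(\hat x_i-x_i)y_i^2\le(1+1/\varepsilon)(1-x_i)\mu_i^2+x_iz_i^2+(1+2\varepsilon)\hat x_iz_i^2 .$$

The squared error equals $z_i^2$ if $\hat x_i=1$ and $\mu_i^2$ otherwise, so (A.2) is evident when $\hat x_i=x_i$. When $\hat x_i=1$ and $x_i=0$, it reduces to $2\mu_iz_i\le\mu_i^2/\varepsilon+\varepsilon z_i^2$. When $\hat x_i=0$ and $x_i=1$, it reads $\varepsilon(y_i-z_i)^2\le y_i^2+z_i^2$, which holds because $\varepsilon\le1/2$.

Summing (A.2) over $i$ and using (A.1), we obtain

$$\varepsilon\|\hat\mu^*-\mu\|^2\le(1+1/\varepsilon)\sum_{i=k+1}^n\mu_{(i)}^2+\sum_{i=1}^nx_iz_i^2+P_n(k)+\Big\{(1+2\varepsilon)\sum_{i=1}^{\hat k}z_{(i)}^2-P_n(\hat k)\Big\}.$$

By (3.4), the term in braces is at most $(1+2\varepsilon)W_{\hat k}\le2W$, and $E\sum_ix_iz_i^2=k\le P_n(k)$. Lemma A.1 then gives

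$$\varepsilon\rho(\hat\mu^*,\mu)\le(1+1/\varepsilon)\sum_{i=k+1}^n\mu_{(i)}^2+2P_n(k)+\frac{18}{\varepsilon^3}.$$

Both $1+1/\varepsilon$ and $2$ are at most $2/\varepsilon$. Dividing by $\varepsilon$ and minimizing over $k$ proves the proposition. □

**A.2. Proof of Theorem 1.** Since $\gamma/(1+\gamma)<\ln(1+\gamma)\le\gamma$, the right-hand side of (3.2) lies in $(1,2]$. Thus $0<\varepsilon<1/2$. From $\binom nk\ge(n/k)^k$ and $\pi_n(k)\le1$,

$$P_n(k)\ge(1+1/\gamma)\sigma^2k\big(\ln(1+\gamma)+2\ln(n/k)\big)\ge(1+2\varepsilon)^2\sigma^2k\big(1+2\ln(n/k)\big).$$

This is (3.4), so Proposition 1 applies. □

**A.3. Proof of Theorem 2.** Put $M=(1+1/\gamma)(2L_n^*+\ln(1+\gamma))$. Then $M>1$, and $P_n(k)\le M\sigma^2(k+1)$ for $k=0,\ldots,n$. Insert this bound in (3.1) and use

$$\min_{0\le k\le n}\Big\{\sum_{i=k+1}^n\mu_{(i)}^2+k\sigma^2\Big\}=\sum_{i=1}^n\min(\mu_i^2,\sigma^2).\qquad\square$$

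**A.4. Proof of Theorem 3.** Below, $C$ denotes constants depending only on $\gamma,\sigma,p$ and $c$.

1. Put $\ell=\ln\delta^{-1}$. In the sparse case $1/n\le\delta\le1/e$, so $1\le\ell\le\ln n$ and $1\le s\le n\delta$. It follows that $1\le k^*\le n$, that $s/2\le k^*\le2s$, and that

$$\ln(n/k^*)\le\ln2+\ell+(p/2)\ln\ell\le2\ell.$$

The bound $\binom nk\le(en/k)^k$ and the condition on $\pi_n(k^*)$ now give

$$P_n(k^*)\le(1+1/\gamma)\sigma^2k^*\big\{2+2(1+c)\ln(n/k^*)+\ln(1+\gamma)\big\}\le Cs\ell.$$

Let $\mu\in\Theta_n$. If $p=0$, then $\mu_{(i)}^2=0$ for $i>k^*$. If $p>0$, then $\mu\in m_p[\eta]$ and $(n\delta)^{2/p}=s^{2/p}\ell$, so

$$\sum_{i=k^*+1}^n\mu_{(i)}^2\le(n\delta)^{2/p}\int_{k^*}^\infty u^{-2/p}\,du=\frac p{2-p}\,s^{2/p}\ell\,(k^*)^{1-2/p}\le Cs\ell.$$

Since $s\ell\ge1$, taking $k=k^*$ in (3.1) yields $\rho(\hat\mu^*,\mu)\le Cs\ell=Cn\delta\ell^{1-p/2}$.

2. For $\mu\in m_p[\eta]$ we have $\|\mu\|^2\le n^{2/p}\eta^2\sum_{i\ge1}i^{-2/p}\le Cn^{2/p}\eta^2$. The condition on $\pi_n(0)$ gives $P_n(0)\le Cn^{2/p}\eta^2$. Taking $k=0$ in (3.1) finishes the proof. □
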